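\documentclass[reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\cut}[1]{\left[\!\!\left[#1\right]\!\!\right]_k}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{On spacing ratios of all orders and their conjectured scaling laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bulk distribution of the $k$-th order spacing ratio is computed for every $k$, in the orthogonal, unitary and symplectic ensembles and in all their superpositions, in terms of a differential system of Painlev\'e V type. The distribution functions are entire, and their growth settles the scaling conjectures of Tekur-Bhosale-Santhanam and Tekur-Santhanam: as identities between limit laws with $k\geq 2$, these hold in the two classical cases of Mehta-Dyson and Gunson and fail in all others.
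\end{abstract}

\maketitle

\section{Introduction}

The $k$-th order spacing ratios of a spectrum $E_1<E_2<\ldots$ are the numbers $(E_{i+2k}-E_{i+k})/(E_{i+k}-E_i)$. They can be measured without unfolding the spectrum, and since \cite{OH} the case $k=1$ has been a standard test for random matrix behaviour. In practice one compares the data with the density
\begin{equation}\label{surm}
	C_{\beta}\frac{(r+r^2)^{\beta}}{(1+r+r^2)^{1+3\beta/2}},\ \ \ \ r>0,
\end{equation}
a surmise obtained in \cite{ABGR} from $3\times 3$ matrices of Dyson index $\beta$. For $k\geq 2$, two scaling laws have been proposed on numerical grounds. According to \cite{TBS}, the $k$-th order ratio of large matrices of index $\beta\in\{1,2,4\}$ is distributed like the first order ratio for the index
\begin{equation}\label{conj1}
	\beta'=\tfrac{1}{2}k(k+1)\beta+k-1.
\end{equation}
According to \cite{TS}, the $k$-th order ratio in a superposition of $k$ independent orthogonal spectra of equal density is distributed like the first order ratio for the index
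\begin{equation}\label{conj2}
	\beta'=k.
\end{equation}
Both papers represent the law for $\beta'$ by \eqref{surm}. So the conjectures can be read literally, or with the true large matrix law in place of \eqref{surm}. We determine the exact distributions and decide the conjectures in both readings.

Two tools are used. The first is the commutation formula
\begin{equation}\label{comm}
	\det(I+AB)=\det(I+BA),
\end{equation}
which turns the Pfaffians of the orthogonal and symplectic ensembles into a sine kernel determinant times a $3\times 3$ determinant. The second is analytic continuation. For integer $\beta$, the probabilities of given counts in two adjacent intervals are entire in the common endpoint, and they keep a probabilistic meaning when that endpoint is moved out of both intervals. This gives access to the ratio distribution at \textit{negative} values of the ratio, where different orders $k$ are easy to tell apart.

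\begin{rem}
For $\beta=2$ and $k=1$, a Fredholm determinant formula for the ratio distribution is in \cite{ABGR}, and a description by differential equations is due to Nishigaki \cite{Ni}. Expansions of consecutive spacing densities in spheroidal functions go back to Mehta, cf. \cite{Me}. For $\beta=1$, Painlev\'e V was used in \cite{Bu} to compute the mean of a different, weighted ratio, and superpositions were treated by surmises in \cite{GMVA}. The law \eqref{conj1} is supported in \cite{Bh} by the limits $r\rightarrow 0,\infty$. Numerical deviations from it are ascribed to finite size in \cite{TBS}, and their explanation is listed as open in \cite{RB}. Our main results are \eqref{gam14}, the nearest neighbour formulas \eqref{J12},\eqref{J4}, and Theorem \ref{main} with Corollary \ref{final}.
\end{rem}

We now fix the setting. For $\beta,\rho>0$, the circular $\beta$-ensemble $\xi_N$ consists of $N$ points in $(-\frac{L}{2},\frac{L}{2})$, where $L=N/\rho$, and the increasingly ordered points have the density
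\begin{equation}\label{cbe}
	\pi_N(x_1,\ldots,x_N)=\textnormal{const}\prod_{i<j}\sin^{\beta}\Big(\frac{\pi}{L}(x_j-x_i)\Big).
\end{equation}
As $N\rightarrow\infty$, $\xi_N$ converges in law to $\Sine_{\beta}$ of intensity $\rho$. This is a simple, stationary, reflection invariant point process, and it is also the bulk limit of the Gaussian $\beta$-ensemble, cf. \cite{KS,Na,VV}. By a \textit{composite spectrum} we mean the union $\xi$ of finitely many independent processes $\xi^{\alpha}=\Sine_{\beta_{\alpha}}$, with $\beta_{\alpha}\in\mathbb{N}$ and arbitrary intensities. A single component is allowed. We write $\rho$ for the total intensity and $\xi(a,b)$ for the number of points in $(a,b)$.

Under the Palm measure $\PP^0$ of a simple stationary process, label the points $\ldots<X_{-1}<X_0=0<X_1<\ldots$. The $k$-th order ratio and its distribution function are
\begin{equation}\label{defF}
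	r_k:=\frac{X_k}{|X_{-k}|},\ \ \ \ \ \ U_k:=\frac{1-r_k}{1+r_k}\in(-1,1),\ \ \ \ \ \ F_k(u):=\PP^0(U_k\leq u).
\end{equation}
Throughout, $C$ denotes a positive constant that may change from line to line.

\section{Main objectives and first results}

Our aim is to express $F_k$ through the solution of an ordinary differential system, and to find a property of $F_k$ that detects $k$. Both tasks go through the following functions of $|x|<t$:
\begin{equation*}
	\Gamma(x,t):=\E\Big[y^{\xi(-t,x)}z^{\xi(x,t)}\Big]=\sum_{i,j\geq 0}\gamma_{ij}(x,t)y^iz^j,\ \ \ \ \ \ J_k(x,t):=\PP^0\big(X_{-k}<-t-x,\ X_k>t-x\big).
\end{equation*}
For a power series $f=\sum f_{ij}y^iz^j$ we abbreviate $\cut{f}:=\sum_{i,j\leq k-1}f_{ij}$.

\begin{theo}\label{first}
Let $\xi$ be a composite spectrum and $k\in\mathbb{N}$. Then $x\mapsto\gamma_{ij}(x,t)$ and $x\mapsto J_k(x,t)$ extend to entire functions, the series $\partial_x\Gamma$ is divisible by $y-z$, and
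\begin{equation}\label{JG}
	J_k(x,t)=\frac{1}{\rho}\cut{\frac{\partial_x\Gamma(x,t)}{y-z}}.
\end{equation}
Moreover $M_k(u):=\int_0^{\infty}\big(J_k(ut,t)-J_k(0,t)\big)\frac{\d t}{t}$ is entire, and
\begin{equation}\label{FM}
	F_k(u)=\frac{1+u}{2}-\frac{1-u^2}{2}M_k'(u),\ \ \ \ \ u\in(-1,1).
\end{equation}
In particular $F_k$ is the restriction of an entire function.
\end{theo}

Since $U_k$ is symmetric, integration by parts in \eqref{FM} gives the mean value that is commonly measured,
\begin{equation*}
	\E^0\min\Big\{r_k,\frac{1}{r_k}\Big\}=\int_0^1\frac{2(2F_k(u)-1)}{(1+u)^2}\d u=2\ln 2-1-4\int_0^1\frac{M_k(u)}{(1+u)^2}\d u.
\end{equation*}
In the variable $u$, the surmise \eqref{surm} is a multiple of $(1-u^2)^{\beta}(3+u^2)^{-1-3\beta/2}$, which is unbounded near $u=\im\sqrt{3}$. This disposes of the literal reading of both conjectures.

\begin{cor}
There is no composite spectrum, order $k$ and index $\beta>0$ for which $r_k$ has the density \eqref{surm}.
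\end{cor}

\section{Painlev\'e systems and second results}\label{sec3}

The function $\Gamma$ of a composite spectrum is the product of the functions $\Gamma$ of its components, and a change of intensity only rescales $(x,t)$. So, by \eqref{JG},\eqref{FM}, all superpositions of orthogonal, unitary and symplectic spectra are covered once $\Gamma$ is known for a single $\Sine_{\beta}$ with $\beta\in\{1,2,4\}$. In this section $\rho=\frac{1}{\pi}$ for $\beta=1,2$, and $\rho=\frac{1}{2\pi}$ for $\beta=4$.

\subsection*{Ratios of any order}
Fix $u\in(-1,1)$ and $y,z\in[0,1]$. Put $(a_1,a_2,a_3):=(-1,u,1)$ and
\begin{equation*}
	\kappa:=(y-1,\ z-y,\ 1-z),\ \ \ \ \ \ \lambda:=\begin{cases}(y^2-1,\ z^2-y^2,\ 1-z^2),&\beta=1\\ \kappa,&\beta=2,4\end{cases}.
\end{equation*}
With $a:=\textnormal{diag}(a_j)$ and $\Lambda:=\textnormal{diag}(\lambda_j)$, consider the following system for $\mathbf{c}(t),\mathbf{s}(t)\in\mathbb{R}^3$ and $G(t)\in\mathbb{R}^{3\times 3}$:
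\begin{equation}\label{sys}
	\mathbf{c}'=-a\mathbf{s}-W\Lambda\mathbf{c},\ \ \ \ \mathbf{s}'=a\mathbf{c}-W\Lambda\mathbf{s},\ \ \ \ G'=(I+G\Lambda)W;\ \ \ \ \ \ W:=\frac{\mathbf{s}\mathbf{c}^{\top}-\mathbf{c}\mathbf{s}^{\top}}{\pi t}.
\end{equation}

\begin{theo}\label{second}
System \eqref{sys} has exactly one real analytic solution on $[0,\infty)$ with $\mathbf{c}(0)=(1,1,1)^{\top}$, $\mathbf{s}(0)=0$ and $G(0)=0$. Define $D(t)$ by
\begin{equation}\label{Dt}
	\ln D(t)=-\frac{t}{\pi}\sum_{j}a_j\lambda_j+\int_0^t(t-\tau)\sum_{j<l}\lambda_j\lambda_lW_{jl}^2(\tau)\d\tau.
\end{equation}
Then $\Gamma(ut,t)=D(t)$ for $\beta=2$, and for $\beta=1,4$,
\begin{equation}\label{gam14}
	\Gamma(ut,t)=\sqrt{D(t)\det\Big(I+\frac{1}{2}G(t)\Theta\Big)},\ \ \ \ \ \ \Theta_{jl}:=\begin{cases}\lambda_j\delta_{jl}+\sgn(l-j)\kappa_j\kappa_l,&\beta=1\\ \lambda_j\delta_{jl},&\beta=4\end{cases}.
\end{equation}
\end{theo}

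For given $k$, formulas \eqref{JG},\eqref{FM} involve finitely many derivatives of $\Gamma$ in $(u,y,z)$ at $y=z=0$. Differentiating \eqref{sys} in these parameters therefore produces a finite closed system for the integrand of $F_k$.

\begin{rem}
The equations for $\mathbf{c},\mathbf{s},D$, and hence the case $\beta=2$ of Theorem \ref{second}, are those of Jimbo-Miwa-M\^ori-Sato \cite{JMMS}. The reduction of an orthogonal or symplectic gap probability to a scalar Fredholm determinant with a finite rank correction is due to Tracy and Widom \cite{TW}. Bothner and Jaconelli \cite{BJ} carry it out for general derived kernels on unions of intervals, with a determinant indexed by the endpoints. We apply this technique to a weight with two different values and add the linear equation for $G$.
\end{rem}

\subsection*{Ratios of nearest neighbours}
For $k=1$ a single nonlinear function is enough, and the ratio becomes a spectral parameter. Let $q(t):=p(t)/t$, where $p$ is the real analytic solution of
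\begin{equation}\label{PV}
	p''+4p=\frac{2p}{t}\sqrt{(p')^2+4p^2},\ \ \ \ \ p(0)=0,\ \ p'(0)=\frac{2}{\pi}.
\end{equation}
This is a form of the Painlev\'e V equation of the sine kernel, cf. \cite{JMMS,Me}. Put
\begin{equation*}
	\omega(t):=\int_0^tq(\tau)\d\tau,\ \ \ \ \ \ \ D_0(t):=\exp\Big(-\frac{2t}{\pi}-\int_0^t(t-\tau)q^2(\tau)\d\tau\Big).
\end{equation*}
Let $c=c(u,t)$ and $s=s(u,t)$ solve the Zakharov-Shabat system
\begin{equation}\label{ZS}
	\partial_tc=qc-us,\ \ \ \ \ \partial_ts=uc-qs,\ \ \ \ \ \ c(u,0)=1,\ \ s(u,0)=0,
\end{equation}
and write $c_{\ast},s_{\ast}$ for their values at $u=1$. We need five quadratures, whose integrands are evaluated at $\tau$:
\begin{gather*}
	\theta_+:=\frac{1}{t}\int_0^tcc_{\ast}\,\d\tau,\ \ \ \ \ \theta_-:=\frac{1}{t}\int_0^tss_{\ast}\,\d\tau,\ \ \ \ \ \theta_0:=\frac{1}{t}\int_0^t(c^2+s^2)\d\tau,\\
	\eta_+:=\frac{1}{\pi}\int_0^t\e^{\omega}cs_{\ast}\frac{\d\tau}{\tau},\ \ \ \ \ \ \eta_-:=\frac{1}{\pi}\int_0^t\e^{-\omega}sc_{\ast}\frac{\d\tau}{\tau}.
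\end{gather*}

\begin{theo}\label{nn}
The distribution of $r_1$ is given by \eqref{FM} with
\begin{equation}\label{J12}
	J_1(ut,t)=\sqrt{D_0}\,\e^{-\omega/2}\theta_+\ \ \textnormal{for}\ \beta=1,\hspace{1.5cm}J_1(ut,t)=D_0\theta_0\ \ \textnormal{for}\ \beta=2,
\end{equation}
and
\begin{equation}\label{J4}
	J_1(ut,t)=\sqrt{D_0}\,\Big(\cosh\Big(\frac{\omega}{2}\Big)\theta_0-\e^{-\omega/2}\eta_+\theta_++\e^{\omega/2}\eta_-\theta_-\Big)\ \ \textnormal{for}\ \beta=4.
\end{equation}
\end{theo}

\begin{rem}
In \cite{Ni} a nonlinear system is integrated for each value of the ratio. Here \eqref{PV} is solved once, for all ratios and all three classes. The function $\theta_+$ is, up to normalisation, a Gelfand-Levitan kernel of Dyson \cite{Dy}, and the first formula in \eqref{J12} can be viewed as a resummation of Mehta's spheroidal series \cite{Me}.
\end{rem}

\section{Crossing relation and third results}

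The entire functions of Theorem \ref{first} can be evaluated beyond the interval on which they were defined. For $x>t$ put
\begin{equation*}
	m:=\xi(-t,t),\ \ \ \ n:=\xi(t,x),\ \ \ \ h:=\sum_{\alpha:\,\beta_{\alpha}\,\textnormal{odd}}\Big\lfloor\frac{1}{2}\xi^{\alpha}(t,x)\Big\rfloor,\ \ \ \ \ell:=n-2h.
\end{equation*}

\begin{prop}
For a composite spectrum and $x>t$, coefficientwise in $y$ and $z$,
\begin{equation}\label{cross}
	\Gamma(x,t)=\E\Big[y^m(1+y^2-z^2)^h(1+y-z)^{\ell}\Big].
\end{equation}
\end{prop}

It follows from \eqref{cross} that the growth of $M_k$ along the real axis depends on $k$.

\begin{theo}\label{main}
Let $\xi$ be a composite spectrum. Put $d:=2k-1$ if some $\beta_{\alpha}$ is even, and $d:=k-1$ otherwise. Then, as $V\rightarrow+\infty$,
\begin{equation}\label{growth}
	\int_1^VM_1(u)\d u=\mathcal{O}(V\ln V),\ \ \ \ \ \ \textnormal{whereas}\ \ \ \ \liminf_{V\rightarrow+\infty}\frac{1}{V^d}\bigg|\int_1^VM_k(u)\d u\bigg|>0\ \ \textnormal{if}\ d\geq 2.
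\end{equation}
If $k\geq 3$, or if $k=2$ and some $\beta_{\alpha}$ is even, then there is no real $\beta'>0$ for which the ratio $r_k$ of $\xi$ has the same law as the ratio $r_1$ of $\Sine_{\beta'}$.
\end{theo}

Every second point of the circular orthogonal ensemble with $2N$ points forms the circular symplectic ensemble \cite{MD}. Every second point of the union of two independent circular orthogonal ensembles with $N$ points each forms the circular unitary ensemble \cite{Gu}. Both facts pass to the limit $N\rightarrow\infty$, and they give the only cases of the two conjectures that Theorem \ref{main} does not exclude.

\begin{cor}\label{final}
Let $k\geq 2$ and read the conjectures as identities between bulk limit laws. Then \eqref{conj1} holds if and only if $(\beta,k)=(1,2)$, and \eqref{conj2} holds if and only if $k=2$. In the remaining cases no other choice of $\beta'$ restores the identity.
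\end{cor}

The rest of the paper is arranged as follows. Section \ref{sec5} constructs the entire continuation and proves \eqref{JG},\eqref{FM} and \eqref{cross}. Section \ref{sec6} derives the formulas of Section \ref{sec3} from \eqref{comm}. Theorem \ref{main} is proved in Section \ref{sec7}, independently of Section \ref{sec6}, and Section \ref{sec8} describes its limits. Appendix \ref{appA} contains the estimates for $\Sine_{\beta}$ that we rely on.

\section{Entire continuation - proof of \eqref{JG},\eqref{FM} and \eqref{cross}}\label{sec5}

\begin{lem}\label{entire}
For a composite spectrum, $x\mapsto\gamma_{ij}(x,t)$ is entire and, with $C=C(i,j,\xi)$,
\begin{equation}\label{bound}
	|\gamma_{ij}(x,t)|\leq C\e^{C|x|-t^2/C},\ \ \ \ x\in\mathbb{C},\ \ t>0.
\end{equation}
\end{lem}
\begin{proof}
Since $\Gamma$ is multiplicative, it suffices to treat one $\Sine_{\beta}$ with $\beta\in\mathbb{N}$. Put $\nu:=i+j$ and take $N$ large. Formula \eqref{cbe} defines $\pi_N$ on $\mathbb{C}^N$, and we set
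\begin{equation*}
	T(x_1,\ldots,x_{\nu}):=\sum_{l=0}^{N-\nu}\int\pi_N(\mu_1,\ldots,\mu_l,x_1,\ldots,x_{\nu},\mu_{l+1},\ldots,\mu_{N-\nu})\,\d\mu.
\end{equation*}
The integral runs over increasing $\mu_1,\ldots,\mu_l\in(-\frac{L}{2},-t)$ and increasing $\mu_{l+1},\ldots,\mu_{N-\nu}\in(t,\frac{L}{2})$. With $\Delta_i:=\{0<\sigma_1<\ldots<\sigma_i<1\}$, the analogue of $\gamma_{ij}$ for $\xi_N$ is
\begin{equation}\label{gN}
	\gamma_{ij}^N(x,t)=(t+x)^i(t-x)^j\int_{\Delta_i\times\Delta_j}T\Big(\big(-t+(t+x)\sigma_l\big)_{l=1}^i,\big(x+(t-x)\tau_l\big)_{l=1}^j\Big)\d\sigma\,\d\tau,
\end{equation}
and this is entire in $x$.

On $\mathbb{R}^N$, $|\pi_N|$ is the $N$-point correlation function of $\xi_N$, extended periodically. So for intervals $I_1,\ldots,I_{\nu}$ of length one, taken modulo $L$, H\"older's inequality and \eqref{mom} give
\begin{equation*}
	\int_{I_1\times\ldots\times I_{\nu}}|T|\leq\E\Big[1_{\{\xi_N(-t,t)\leq\nu\}}\prod_{l=1}^{\nu}\xi_N(I_l)\Big]\leq CP_N,\ \ \ \ \ P_N:=\PP\big(\xi_N(-t,t)\leq\nu\big)^{1/2}.
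\end{equation*}
Now $T$ is a finite sum of exponentials with frequencies in the cube $[-\beta\pi\rho,\beta\pi\rho]^{\nu}$. It therefore equals its convolution with a fixed Schwartz function whose Fourier transform is $1$ on that cube, and so $|T|\leq CP_N$ on $\mathbb{R}^{\nu}$. By the Phragm\'en-Lindel\"of principle, $|T|\leq CP_N\exp(\beta\pi\rho\sum_l|\Im x_l|)$ on $\mathbb{C}^{\nu}$. Hence
\begin{equation*}
	|\gamma_{ij}^N(x,t)|\leq CP_N(t+|x|)^{\nu}\e^{C|x|},
\end{equation*}
with $C$ independent of $N$ and $t$. Since $\gamma_{ij}^N\rightarrow\gamma_{ij}$ on $(-t,t)$, Vitali's theorem gives locally uniform convergence on $\mathbb{C}$. Estimate \eqref{bound} then follows from \eqref{gap}.
\end{proof}

\begin{proof}[Proof of \eqref{JG} and \eqref{FM}]
For $|x|<t$ let $p_{ij}(x,t):=\PP^0(\xi(-t-x,0)=i,\,\xi(0,t-x)=j)$. By Lemma \ref{est}, no fixed point other than $0$ is occupied with positive $\PP^0$-probability. Thus $p_{ij}$ is continuous and $J_k=\sum_{i,j<k}p_{ij}$. When $x$ passes a point of $\xi$, the variable $y^{\xi(-t,x)}z^{\xi(x,t)}$ changes by $(y-z)y^{\xi(-t,x)}z^{\xi(x,t)}$. Campbell's formula yields
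\begin{equation}\label{camp}
	\partial_x\Gamma=\rho(y-z)\sum_{i,j\geq 0}p_{ij}y^iz^j,\ \ \ \ \ \textnormal{and so}\ \ \ \ \ \rho\,p_{ij}=\sum_{l=0}^j\partial_x\gamma_{i+1+l,j-l}.
\end{equation}
Hence $p_{ij}$ and $J_k$ are entire in $x$, and \eqref{camp},\eqref{JG} hold for all $x\in\mathbb{C}$. By Cauchy's estimates, $J_k$ and $\partial_xJ_k$ obey a bound of the form \eqref{bound}. By Vitali's theorem they are continuous on $\mathbb{C}\times(0,\infty)$. Therefore the integral defining $M_k$ converges locally uniformly in $u\in\mathbb{C}$, and $M_k$ is entire.

For $u\in(-1,1)$ we have $J_k(ut,t)=\PP^0\big(t<\min\{|X_{-k}|/(1+u),X_k/(1-u)\}\big)$. By Fubini's theorem,
\begin{equation*}
	M_k(u)=\E^0\bigg[\ln\bigg(\frac{1}{1-|U_k|}\min\Big\{\frac{1+U_k}{1+u},\frac{1-U_k}{1-u}\Big\}\bigg)\bigg].
\end{equation*}
The logarithm is bounded and Lipschitz in $u$, locally uniformly in $u$ and uniformly in $U_k$. The minimum is attained by its first entry exactly when $U_k\leq u$. Taking the right derivative, we get
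\begin{equation*}
	M_k'(u)=-\frac{F_k(u)}{1+u}+\frac{1-F_k(u)}{1-u},
\end{equation*}
which is \eqref{FM}.
\end{proof}

\begin{proof}[Proof of \eqref{cross}]
Both sides are multiplicative, so we again treat one $\Sine_{\beta}$. Take $t<x<\frac{L}{2}$ in \eqref{gN}. The first $i$ arguments of $T$ now increase through $(-t,x)$, the last $j$ decrease through $(t,x)$, and $(t-x)^j$ has the sign $(-1)^j$. All arguments of $\pi_N$ lie in $(-\frac{L}{2},\frac{L}{2})$, and $\pi_N$ equals the density of their increasing rearrangement times $(-1)^{\beta\cdot\textnormal{inv}}$, where $\textnormal{inv}$ counts inversions.

Thus $\gamma^N_{ij}(x,t)$ is the expectation of a signed sum over all ways to mark the points of $\xi_N$ by the letters $Y$ (first group), $Z$ (second group) and $O$ (the $\mu$'s). The $m$ points in $(-t,t)$ must be marked $Y$, and the points outside $(-t,x)$ must be marked $O$. None of these takes part in an inversion. The marks of the $n$ points in $(t,x)$, read from left to right, form an arbitrary word. Its inversions are the pairs of positions, not necessarily adjacent, that read $ZY,OY,OZ$ or $ZZ$. Consequently
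\begin{equation*}
	\sum_{i,j}\gamma_{ij}^N(x,t)y^iz^j=\E\big[y^m\Phi_n\big],\ \ \ \ \ \ \Phi_n:=\sum_{\textnormal{words of length}\ n}y^{\#Y}(-z)^{\#Z}(-1)^{\beta\cdot\textnormal{inv}}.
\end{equation*}
For even $\beta$, $\Phi_n=(1+y-z)^n$.

For odd $\beta$, let $Y,Z,O$ be anticommuting generators of a Clifford algebra with $Y^2=O^2=1$ and $Z^2=-1$. Since $Z^j=(-1)^{j(j-1)/2}Z^{j\bmod 2}$, each word equals $(-1)^{\textnormal{inv}}$ times one of the eight basis elements $Y^{e_1}Z^{e_2}O^{e_3}$, $e_l\in\{0,1\}$. So $\Phi_n$ is the sum of the coordinates of $(O+yY-zZ)^n$ in this basis. As $(O+yY-zZ)^2=1+y^2-z^2$,
\begin{equation*}
	\Phi_n=(1+y^2-z^2)^{\lfloor n/2\rfloor}(1+y-z)^{n\bmod 2}.
\end{equation*}
This is \eqref{cross} for $\xi_N$. The coefficient of $y^iz^j$ in $y^m\Phi_n$ is at most $(1+n)^{i+j}$ in modulus, hence uniformly integrable by \eqref{mom}, and we may let $N\rightarrow\infty$.
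\end{proof}

\section{Proof of \eqref{gam14} and \eqref{J12},\eqref{J4} via commutation}\label{sec6}

\subsection*{Ratios of any order}
Put $x_j:=ta_j$. Let $w$ equal $y$ on $(x_1,x_2)$, $z$ on $(x_2,x_3)$ and $1$ elsewhere. Let $v:=w^2$ for $\beta=1$ and $v:=w$ otherwise. At $x_j$, the function $w$ jumps by $\kappa_j$ and $v$ jumps by $\lambda_j$. The function $\varphi:=1-v$ takes values in $[0,1]$ and vanishes outside $[-t,t]$. With
\begin{equation*}
	K(x,x'):=\frac{\sin(x-x')}{\pi(x-x')},\ \ \ \ \ \ H(x,x'):=\int_{x'}^xK(\tau,x')\d\tau,
\end{equation*}
the operator $K\varphi$ has norm less than one on $L^2(-t,t)$. So we can define, on the whole line,
\begin{equation}\label{RG}
	R:=(I-K\varphi)^{-1}K,\ \ \ \ \ \mathcal{G}:=H+H\varphi R,\ \ \ \ \ \Psi:=(I-K\varphi)^{-1}\e^{\im\,\cdot},\ \ \ \ \ \mathcal{D}:=\det(I-K\varphi).
\end{equation}
The kernel $R$ is symmetric and $\partial_x\mathcal{G}(x,x')=R(x,x')$.

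\begin{lem}\label{ode}
The functions $\mathbf{c}_j+\im\mathbf{s}_j:=\Psi(x_j)$ and $G_{jl}:=\mathcal{G}(x_j,x_l)$ form the unique solution described in Theorem \ref{second}, and $\mathcal{D}=D(t)$.
\end{lem}
\begin{proof}
The sine kernel is integrable, so $\pi(x-x')R(x,x')=\Im\big(\Psi(x)\overline{\Psi(x')}\big)$, cf. \cite{IIKS}. Thus $W_{jl}=(a_j-a_l)R_{jl}$ with $R_{jl}:=R(x_j,x_l)$. Let $\partial_i$ be the derivative with respect to the position of the $i$-th jump. Since $\partial_i\varphi=\lambda_i\delta_{x_i}$, the resolvent identity gives
\begin{gather*}
	\partial_iR(x,x')=\lambda_iR(x,x_i)R(x_i,x'),\ \ \ \ \ \partial_i\mathcal{G}(x,x')=\lambda_i\mathcal{G}(x,x_i)R(x_i,x'),\\
	\partial_i\Psi(x)=\lambda_iR(x,x_i)\Psi(x_i),\ \ \ \ \ \partial_i\ln\mathcal{D}=-\lambda_iR_{ii}.
\end{gather*}
Translating the arguments and the jumps together shows that $\partial_x+\partial_{x'}+\sum_i\partial_i$ annihilates $R$ and $\mathcal{G}$, and that $(\partial_x+\sum_i\partial_i)\Psi=\im\Psi$. By the chain rule,
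\begin{gather*}
	\frac{\d}{\d t}\Psi(x_j)=\im a_j\Psi(x_j)+\sum_i(a_i-a_j)\lambda_iR_{ji}\Psi(x_i),\ \ \ \ \ \frac{\d}{\d t}G_{jl}=(a_j-a_l)R_{jl}+\sum_iG_{ji}\lambda_i(a_i-a_l)R_{il},\\
	\frac{\d}{\d t}\ln\mathcal{D}=-\sum_ja_j\lambda_jR_{jj},\ \ \ \ \ \ \frac{\d}{\d t}R_{jj}=\sum_i(a_i-a_j)\lambda_iR_{ji}^2.
\end{gather*}
The first line is \eqref{sys}. The second gives $(\ln\mathcal{D})''=\sum_{j<l}\lambda_j\lambda_lW_{jl}^2$. After rescaling to $(-1,1)$, the operator $K\varphi$ is entire in $t$ and vanishes at $t=0$. This yields analyticity, the initial values and \eqref{Dt}.

For uniqueness, suppose the Taylor coefficients of $\mathbf{c},\mathbf{s}$ at $0$ are known up to some order. Because $\mathbf{s}(0)=0$, the second equation in \eqref{sys} determines the next coefficient of $\mathbf{s}$, and the first equation then determines that of $\mathbf{c}$. The equation for $G$ is linear.
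\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $L=\pi\nu$ with $\nu$ even and large, so that $N=\nu$ for $\beta=1,2$ and $N=\frac{\nu}{2}$ for $\beta=4$. Let $\mathcal{P}$ be the real span of $\cos(jx/\nu)$ and $\sin(jx/\nu)$, $j=1,3,\ldots,\nu-1$. Its elements satisfy $f(x+L)=-f(x)$, and differentiation $\partial$ is invertible on $\mathcal{P}$. Integrals below run over $(-\frac{L}{2},\frac{L}{2})$. Consider on $\mathcal{P}$ the forms
\begin{gather*}
	\langle f,g\rangle:=\int fgv,\ \ \ \ \ \ b_4(f,g):=\int(fg'-f'g)w,\\
	b_1(f,g):=\iint\sgn(x'-x)f(x)g(x')w(x)w(x')\d x\,\d x'.
\end{gather*}
By the ordinary and confluent Vandermonde formulas and the identities of Andr\'eief and de Bruijn \cite{dB}, $Z:=\E\prod_{x\in\xi_N}w(x)$ equals a $w$-independent constant times the determinant of $\langle\cdot,\cdot\rangle$ for $\beta=2$, and times the Pfaffian of $b_{\beta}$ for $\beta=1,4$. We use a basis of $\mathcal{P}$ that is orthonormal for $v\equiv 1$.

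The reproducing kernel of $\mathcal{P}$ for $v\equiv 1$ is $K_{\nu}(x,x')=\sin(x-x')/(\pi\nu\sin\frac{x-x'}{\nu})$. Define $R_{\nu},\mathcal{G}_{\nu},\mathcal{D}_{\nu}$ as in \eqref{RG} from $K_{\nu}$. By \eqref{comm}, the determinant of $\langle\cdot,\cdot\rangle$ is $\mathcal{D}_{\nu}$. Moreover $R_{\nu}$ is the reproducing kernel for $\langle\cdot,\cdot\rangle$, and $\mathcal{G}_{\nu}(\cdot,x')=\partial^{-1}R_{\nu}(\cdot,x')\in\mathcal{P}$. As $K_{\nu}\rightarrow K$ locally uniformly, these objects converge to $R,\mathcal{G},\mathcal{D}$, while $Z\rightarrow\Gamma(ut,t)$. This settles $\beta=2$.

Integration by parts gives $\langle f',g\rangle+\langle f,g'\rangle=-\sum_j\lambda_jf(x_j)g(x_j)$. So for $\beta=4$, $b_4(f,g)$ equals
\begin{equation}\label{form}
	b(f,g):=2\langle f,g'\rangle+\sum_{j,l}\Theta_{jl}f(x_j)g(x_l).
\end{equation}
For $\beta=1$, give $w$ the mean of its one-sided limits at each jump, so that $2w(x_l)\kappa_l=\lambda_l$. By antiperiodicity,
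\begin{equation*}
	\int\sgn(x'-x)w(x')g'(x')\d x'=-2w(x)g(x)+\sum_l\kappa_lg(x_l)\sgn(x-x_l).
\end{equation*}
We use this first for $g$, and then for $f$ at $x=x_l$, to find
\begin{equation}\label{b1}
	b_1(f',g')=-2\langle f',g\rangle-\sum_l\lambda_lf(x_l)g(x_l)+\sum_{j,l}\sgn(l-j)\kappa_j\kappa_lf(x_j)g(x_l)=b(f,g).
\end{equation}
In both cases, then, $Z^2$ is the determinant of $b$ divided by its value for $w\equiv 1$, which is $\det(2\partial)$. By \eqref{form}, $b(f,g)=\langle f,2\partial(I+AB)g\rangle$ with
\begin{equation*}
	B:\mathcal{P}\rightarrow\mathbb{R}^3,\ \ Bg:=\big(g(x_l)\big)_{l=1}^3,\ \ \ \ \ \ A:\mathbb{R}^3\rightarrow\mathcal{P},\ \ A\mathbf{e}:=\frac{1}{2}\sum_{j,l}\mathcal{G}_{\nu}(\cdot,x_j)\Theta_{jl}\mathbf{e}_l.
\end{equation*}
Hence $Z^2=\mathcal{D}_{\nu}\det(I+BA)$ by \eqref{comm}. Since $BA\rightarrow\frac{1}{2}G\Theta$ as $\nu\rightarrow\infty$, and $Z\geq 0$, we obtain \eqref{gam14}.
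\end{proof}

\subsection*{Ratios of nearest neighbours}
Now let $y=z=0$, so $\kappa=\lambda=(-1,0,1)$. By reflection symmetry, $\Psi(-x)=\overline{\Psi(x)}$, $R(-x,-x')=R(x,x')$ and $\mathcal{G}(-x,-x')=-\mathcal{G}(x,x')$. Put
\begin{equation*}
	R_{\pm}(x):=\frac{1}{2}\big(R(x,t)\pm R(x,-t)\big),\ \ \ \ \ \zeta_+(x):=\frac{1}{2}\int_{-t}^tR(\tau,x)\d\tau,\ \ \ \ \ \zeta_-(x):=\int_0^xR_+(\tau)\d\tau,
\end{equation*}
and $\zeta:=\zeta_+(\pm t)=\zeta_-(t)$.

\begin{lem}\label{quad}
We have $D=D_0$ and $1+2\zeta=\e^{\omega}$, and at $x=ut$,
\begin{equation*}
	\pi R_{\pm}(x)=\theta_{\pm},\ \ \ \ \ \pi R(x,x)=\theta_0,\ \ \ \ \ \zeta_+(x)=\eta_+,\ \ \ \ \ \zeta_-(x)=\e^{\omega}\eta_-.
\end{equation*}
The gap probability $\gamma_{00}$ equals $\sqrt{D_0}\,\e^{-\omega/2}$, $D_0$ and $\sqrt{D_0}\cosh\frac{\omega}{2}$ for $\beta=1,2$ and $4$, respectively.
\end{lem}
\begin{proof}
Define $c+\im s:=\Psi(ut)$ and $q:=W_{31}=2c_{\ast}s_{\ast}/(\pi t)$. Then
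\begin{equation}\label{Wpm}
	W_{21}-W_{23}=\frac{2cs_{\ast}}{\pi t},\ \ \ \ \ \ \ W_{21}+W_{23}=\frac{2sc_{\ast}}{\pi t},
\end{equation}
and the first two equations in \eqref{sys} become \eqref{ZS}, for $|u|\leq 1$. For $p=tq$ they give $p'=\frac{2}{\pi}(c_{\ast}^2-s_{\ast}^2)$ and $p''+4p=\frac{4q}{\pi}(c_{\ast}^2+s_{\ast}^2)$. This is \eqref{PV}, which determines the Taylor series of $p$ recursively. Formula \eqref{Dt} becomes $D=D_0$. Differentiating the Wronskian of two solutions of \eqref{ZS}, we get
\begin{equation*}
	\pi tR(ut,u't)=\frac{s(u,t)c(u',t)-c(u,t)s(u',t)}{u-u'}=\int_0^t\big(c(u,\tau)c(u',\tau)+s(u,\tau)s(u',\tau)\big)\d\tau.
\end{equation*}
As $c$ is even and $s$ is odd in $u$, this identifies $\theta_{\pm}$ and $\theta_0$.

Next, $(-1,0,1)G=2(\zeta,\zeta_+(x),\zeta)$ and $G_{21}+G_{23}=2\zeta_-(x)$. So the equation for $G$, together with \eqref{Wpm}, gives
\begin{equation*}
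	2\frac{\d\zeta}{\d t}=(1+2\zeta)q,\ \ \ \ \ \frac{\d}{\d t}\zeta_+(ut)=(1+2\zeta)\frac{cs_{\ast}}{\pi t},\ \ \ \ \ \frac{\d}{\d t}\zeta_-(ut)=\frac{sc_{\ast}}{\pi t}+q\zeta_-(ut).
\end{equation*}
All three functions vanish at $t=0$, and integration yields the stated formulas. Finally, the rows and columns $1,3$ of $I+G\Lambda$ form the matrix $\bigl[\begin{smallmatrix}\cosh\omega&-\sinh\omega\\ -\sinh\omega&\cosh\omega\end{smallmatrix}\bigr]$. Hence $\det(I+\frac{1}{2}G\Theta)$ equals $\e^{-\omega}$ for $\beta=1$ and $\cosh^2\frac{\omega}{2}$ for $\beta=4$. This recovers the known gap probabilities, cf. \cite{TW,BJ}.
\end{proof}

\begin{proof}[Proof of \eqref{J12} and \eqref{J4}]
By \eqref{camp} and the proof of Lemma \ref{entire}, $\rho J_1$ is the limit of $\partial_x\gamma_{10}^N$. We work at finite $\nu$ and drop that subscript. If the measure $w\,\d x$ receives an atom of mass $\epsilon$ at $x\in(-t,t)$, then $Z$ becomes $\gamma_{00}^N+\epsilon\,\partial_x\gamma_{10}^N(x)$. Write $\chi(x):=\partial_x\gamma_{10}^N(x)/\gamma_{00}^N$. For $\beta=2$ the form changes by a term of rank one, and $\chi(x)=R(x,x)$ by \eqref{comm}.

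For $\beta=1,4$ the form $b_{\beta}$ is nondegenerate, since $\gamma_{00}^N>0$. It changes by $\epsilon(f(x)\phi(g)-\phi(f)g(x))$, where
\begin{equation*}
	\phi(f):=\int_t^{L/2}f-\int_{-L/2}^{-t}f\ \ \ \textnormal{for}\ \beta=1,\hspace{1.2cm}\phi(f):=f'(x)\ \ \ \textnormal{for}\ \beta=4.
\end{equation*}
Define $g_x,g_{\phi}\in\mathcal{P}$ by $b_{\beta}(f,g_x)=f(x)$ and $b_{\beta}(f,g_{\phi})=\phi(f)$. Skew-symmetry gives $g_x(x)=\phi(g_{\phi})=0$ and $\phi(g_x)=-g_{\phi}(x)$. By \eqref{comm} the determinant of $b_{\beta}$ is multiplied by $(1+\epsilon\phi(g_x))^2$, so
\begin{equation*}
	\chi(x)=\phi(g_x)=-g_{\phi}(x).
\end{equation*}

Let $\beta=1$. Then \eqref{b1} reads $b_1(f',g')=2\langle f,g'\rangle+(f(t)-f(-t))(g(t)+g(-t))$. For the odd function $g=\zeta_-\in\mathcal{P}$ this gives $b_1(f',R_+)=f(t)+f(-t)=-\phi(f')$. Hence $g_{\phi}=-R_+$ and $\chi=R_+$.

Let $\beta=4$. Then $b_4(f,g)=2\langle f,g'\rangle+f(t)g(t)-f(-t)g(-t)$. With $e_{\pm}:=g_x(t)\pm g_x(-t)$, the definition of $g_x$ says that
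\begin{equation*}
	2g_x'=R(\cdot,x)-e_-R_+-e_+R_-.
\end{equation*}
Integration over $(-t,t)$ gives $(1+\zeta)e_-=\zeta_+(x)$. Next, $b_4(f,\zeta_-)=(1+\zeta)(f(t)+f(-t))$, that is, $\zeta_-=(1+\zeta)(g_t+g_{-t})$. Since $g_x(\pm t)=-g_{\pm t}(x)$, we get $(1+\zeta)e_+=-\zeta_-(x)$. For large $\nu$ we have $1+\zeta>0$ by Lemma \ref{quad}, and therefore
\begin{equation*}
	\chi(x)=g_x'(x)=\frac{1}{2}\bigg(R(x,x)-\frac{\zeta_+(x)R_+(x)-\zeta_-(x)R_-(x)}{1+\zeta}\bigg).
\end{equation*}
In all three cases $J_1=\rho^{-1}\gamma_{00}\lim_{\nu\rightarrow\infty}\chi$. Inserting Lemma \ref{quad} and $1+\zeta=\e^{\omega/2}\cosh\frac{\omega}{2}$, we arrive at \eqref{J12} and \eqref{J4}.
\end{proof}

\section{Growth on the real axis - proof of Theorem \ref{main}}\label{sec7}

Integrating \eqref{JG} and using \eqref{cross} with $\Gamma(t,t)=\E[y^m]$, we obtain for $x>t$
\begin{equation}\label{Q}
	\rho\int_t^xJ_k(\tau,t)\d\tau=\E[Q_k],\ \ \ \ \ \ Q_k:=\sum_{(i,j)\neq(0,0)}\binom{h}{i}\binom{\ell}{j}\cut{y^m(y+z)^i(y-z)^{i+j-1}}.
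\end{equation}
A term of this sum vanishes unless $m\leq k-1$ and $m+2i+j\leq 2k-1$. In particular
\begin{equation}\label{Q1}
	0\leq Q_1=1_{\{m=0\}}\ell\leq 1_{\{m=0\}}n.
\end{equation}
For larger $k$, the leading terms of $Q_k$ cannot cancel.

\begin{lem}\label{sign}
Let $k\geq 2$. If some $\beta_{\alpha}$ is even, then
\begin{equation}\label{Qeven}
	(-1)^{k-1}Q_k\geq 1_{\{m=0\}}\binom{\ell}{d}-C1_{\{m<k\}}(1+n)^{d-1},\ \ \ \ d=2k-1.
\end{equation}
If all $\beta_{\alpha}$ are odd, then
\begin{equation}\label{Qodd}
	(-1)^{\lfloor(k-1)/2\rfloor}Q_k\geq 1_{\{m=1\}}\binom{h}{d}-C1_{\{m<k\}}(1+n)^{d-1},\ \ \ \ d=k-1.
\end{equation}
\end{lem}
\begin{proof}
The only term in \eqref{Q} with $i+j\geq 2k-1$ has $m=i=0$ and $j=2k-1$. Its bracket is $(-1)^{k-1}\binom{2k-2}{k-1}$, and \eqref{Qeven} follows.

If all $\beta_{\alpha}$ are odd, then $\ell$ is at most the number of components, so the terms with $i\leq k-2$ are $\mathcal{O}((1+n)^{k-2})$. The remaining terms have $i=k-1$ and $(m,j)\in\{(0,0),(0,1),(1,0)\}$. Their brackets are, in this order,
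\begin{equation*}
	\cut{(y^2-z^2)^{k-2}(y+z)},\ \ \ \ \ \cut{(y^2-z^2)^{k-1}},\ \ \ \ \ \cut{y(y^2-z^2)^{k-2}(y+z)}.
\end{equation*}
The first is the sum of the coefficients of $y^{k-1}z^{k-2}$ and $y^{k-2}z^{k-1}$. Each of the other two is the coefficient of $y^{k-1}z^{k-1}$. With $l:=\lfloor(k-1)/2\rfloor$, the three brackets equal $(-1)^l$ times
\begin{equation*}
	2\binom{2l}{l},\ \ 0,\ \ \binom{2l}{l}\ \ \ \ \textnormal{if}\ k=2l+2;\hspace{1.5cm}0,\ \ \binom{2l}{l},\ \ \binom{2l-1}{l}\ \ \ \ \textnormal{if}\ k=2l+1.
\end{equation*}
These numbers are nonnegative and the third is at least one, which proves \eqref{Qodd}.
\end{proof}

\begin{proof}[Proof of \eqref{growth}]
Split the integral that defines $M_k(u)$, $1\leq u\leq V$, at $t=1/V$. For $t<1/V$ we have $|J_k(ut,t)-J_k(0,t)|\leq Cut$, so this part is bounded uniformly in $u$ and $V$. Also $\int_{1/V}^{\infty}J_k(0,t)\frac{\d t}{t}=\mathcal{O}(\ln V)$. Hence, by Fubini's theorem and \eqref{Q} with $x=Vt$,
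\begin{equation}\label{MQ}
	\int_1^VM_k(u)\d u=\frac{1}{\rho}\int_{1/V}^{\infty}\E[Q_k]\frac{\d t}{t^2}+\mathcal{O}(V\ln V).
\end{equation}
For $j\in\mathbb{N}$, the Cauchy-Schwarz inequality and \eqref{mom},\eqref{gap} give
\begin{equation}\label{err}
	\int_{1/V}^{\infty}\E\big[1_{\{m<k\}}(1+n)^j\big]\frac{\d t}{t^2}\leq C\int_{1/V}^{\infty}(Vt)^j\e^{-t^2/C}\frac{\d t}{t^2}=\mathcal{O}(V^j\ln V).
\end{equation}
With $j=1$ and \eqref{Q1}, this proves the first part of \eqref{growth}.

Now let $d\geq 2$. By \eqref{err}, the error terms in \eqref{MQ} and in Lemma \ref{sign} contribute $o(V^d)$. The main terms in Lemma \ref{sign} are nonnegative, so for a lower bound we may restrict $t$ to a fixed interval $[t_0,2t_0]$. We have $\E[m]=2\rho t$ and, by Lemma \ref{est}, $\E[m(m-1)]=\mathcal{O}(t^2)$ as $t\downarrow 0$. So for small $t_0$ both $\PP(m=0)$ and $\PP(m=1)$ are positive on that interval.

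By Birkhoff's theorem, $\xi^{\alpha}(t,Vt)/V$ converges almost surely as $V\rightarrow\infty$. The limit is positive because $\xi^{\alpha}$ is stationary and, by \eqref{gap}, almost surely nonempty. Thus $\ell/V$ in \eqref{Qeven}, or $h/V$ in \eqref{Qodd}, has a positive limit almost surely. Fatou's lemma now gives the second part of \eqref{growth}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The assumption on $k$ means that $d\geq 2$. Suppose $r_k$ has the law of the ratio $r_1$ of $\Sine_{\beta'}$. The event $U_k>u$ is the event $r_k<(1-u)/(1+u)$, so Lemma \ref{small} gives
\begin{equation*}
	1-F_k(u)=(1-u)^{\beta'+1+o(1)}\ \ \ \ \textnormal{as}\ u\uparrow 1.
\end{equation*}
As $F_k$ is entire, $\beta'$ must be an integer. Then $\Sine_{\beta'}$ is itself a composite spectrum. By \eqref{FM} and $M_k(0)=0$, its function $M_1$ agrees with the function $M_k$ of $\xi$ on $(-1,1)$, and hence on $\mathbb{C}$. This contradicts \eqref{growth}.
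\end{proof}

\section{Comment about the cases not covered}\label{sec8}

Corollary \ref{final} covers every case of the two conjectures, but Theorem \ref{main} is not a classification for all spectra. If $k=2$ and all $\beta_{\alpha}$ are odd, then $d=1$ and \eqref{growth} gives no information. This range contains the two classical identities. It also contains, for instance, two orthogonal spectra of unequal density, whose ratio laws are given by Theorem \ref{second} but which we have not compared with $\Sine_{\beta'}$.

Some restriction on the $\beta_{\alpha}$ is necessary. By Forrester's decimation theorem \cite{F2}, every $k$-th point of $\Sine_{2/k}$ forms $\Sine_{2k}$. So \eqref{conj1} is exact at $\beta=2/k$, which is not an integer for $k\geq 3$.

\begin{appendix}
\section{Two useful lemmas on the sine processes}\label{appA}

Here $\beta>0$ is real. The H\"older argument in the first proof is standard, compare \cite{FW}.

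\begin{lem}\label{est}
For each $j$, the $j$-th factorial moment measures of $\xi_N$ and of $\xi=\Sine_{\beta}$ have densities at most $C\prod_{i<l}|x_i-x_l|^{\beta}$. For all intervals $\mathcal{I}$,
\begin{equation}\label{mom}
	\E\big[\xi_N(\mathcal{I})^j\big]+\E\big[\xi(\mathcal{I})^j\big]\leq C(1+|\mathcal{I}|)^j,
\end{equation}
and for all $t>0$,
\begin{equation}\label{gap}
	\PP\big(\xi(-t,t)\leq j\big)\leq C\e^{-t^2/C}.
\end{equation}
The constants do not depend on $N$. For a composite spectrum, \eqref{mom},\eqref{gap} remain true and the second factorial moment measure has a locally bounded density.
\end{lem}
\begin{proof}
Map $x$ to $\e^{2\pi\im x/L}$, and let $\mathcal{X}_N$ be the monic polynomial whose zeros are the $N$ points. In this proof $\Gamma$ is Euler's function. The formulas of Dyson and Morris, cf. \cite[Chapter 4]{F}, give the partition function $\mathcal{Z}_N=\Gamma(1+\frac{\beta N}{2})/\Gamma(1+\frac{\beta}{2})^N$ and, for $\sigma>0$,
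\begin{equation*}
	\E|\mathcal{X}_N(1)|^{2\sigma}=\prod_{l=0}^{N-1}\frac{\Gamma(1+\frac{\beta l}{2})\Gamma(1+\frac{\beta l}{2}+2\sigma)}{\Gamma(1+\frac{\beta l}{2}+\sigma)^2}=\mathcal{O}\big(N^{2\sigma^2/\beta}\big).
\end{equation*}
The $j$-point function of $\xi_N$ is
\begin{equation*}
	\frac{N!}{(N-j)!\,L^j}\frac{\mathcal{Z}_{N-j}}{\mathcal{Z}_N}\prod_{i<l}\Big|2\sin\frac{\pi(x_l-x_i)}{L}\Big|^{\beta}\ \E\prod_{i=1}^j\big|\mathcal{X}_{N-j}\big(\e^{2\pi\im x_i/L}\big)\big|^{\beta}.
\end{equation*}
By H\"older's inequality and rotation invariance, the expectation is $\mathcal{O}(N^{\beta j^2/2})$. The quotient of partition functions is $\mathcal{O}(N^{-\beta j/2})$, and the product of sines is at most $CN^{-\beta j(j-1)/2}\prod|x_i-x_l|^{\beta}$. The powers of $N$ cancel, and the resulting bound passes to the limit by Fatou's lemma. It gives \eqref{mom} for $|\mathcal{I}|\leq 1$, and Minkowski's inequality gives the general case.

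Estimate \eqref{gap} follows from the theorem of Valk\'o and Vir\'ag \cite{VV} that, at intensity $\frac{1}{2\pi}$ and for fixed $j$, an interval of length $S\rightarrow\infty$ contains at most $j$ points with probability $\exp(-(\frac{\beta}{64}+o(1))S^2)$. The statement on composite spectra follows by applying the above to each independent component.
\end{proof}

\begin{lem}\label{small}
For $\Sine_{\beta}$ we have $\PP^0(r_1<\epsilon)=\epsilon^{\beta+1+o(1)}$ as $\epsilon\downarrow 0$.
\end{lem}
\begin{proof}
By Lemma \ref{est}, $\PP^0(X_1<\delta)\leq\E^0[\xi(0,\delta)]\leq C\delta^{\beta+1}$. For $S>0$, at most one point of $(0,1)$ is preceded by a gap longer than $S+1$, and if there is one then $(-S,0)$ is empty. So $\rho\,\PP^0(|X_{-1}|>S+1)\leq C\e^{-S^2/C}$ by \eqref{gap}. The upper bound now follows from
\begin{equation*}
	\PP^0(r_1<\epsilon)\leq\PP^0\big(X_1<\epsilon|\ln\epsilon|\big)+\PP^0\big(|X_{-1}|>|\ln\epsilon|\big).
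\end{equation*}

For the lower bound we use the DLR equations of \cite{DHLM}. They state that, given the configuration outside a bounded interval $\mathcal{I}$ and the number $j$ of points inside, these points have a density proportional to $\prod_{i<l}|x_i-x_l|^{\beta}\prod_i\Omega(x_i)$. Here
\begin{equation*}
	\Omega(x)=\lim_{S\rightarrow\infty}\prod_{\mu\in\xi\setminus\mathcal{I},\,|\mu|\leq S}\Big|1-\frac{x}{\mu}\Big|^{\beta}
\end{equation*}
is almost surely finite and positive. Being log-concave, $\Omega$ is continuous in the interior of $\mathcal{I}$.

Choose an open interval $\mathcal{I}$ with $\rho|\mathcal{I}|>2$, and then $j\geq 3$ with $\PP(\xi(\mathcal{I})=j)>0$. Confine $x_1<x_2<x_4<\ldots<x_j$ to fixed disjoint compact subintervals, the first two at distance $\delta$ from each other, and let $x_3\in(x_2,x_2+\delta\epsilon)$. For small $\epsilon$ this event has conditional probability at least $\epsilon^{\beta+1}$ times a positive random variable that does not depend on $\epsilon$. On this event the ratio at $x_2$ is less than $\epsilon$. Campbell's formula gives $\rho|\mathcal{I}|\,\PP^0(r_1<\epsilon)\geq\epsilon^{\beta+1}/C$.
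\end{proof}
\end{appendix}

\end{document}
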